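# A Short Proof of the Exponential Rate for One-way Matching with Low Rank Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the matching of two noisy datasets that share a low rank signal. Chen, Jiang, Ma, Nolan and Zhu bounded the mismatch proportion of linear assignment on projected data by an exponential sum over cycles. We give a short proof of their theorem, under weaker assumptions and with constants at least as good. It rests on a triangle inequality for a single cycle and one Gaussian tail bound. A packing argument then shows that the optimal exponent is attained without their symmetry conditions.

## 1 Introduction

Two experiments on the same population often produce tables whose columns agree but whose rows come in unrelated orders. Restoring the correspondence between rows is a common step in single-cell biology, where rows are cells and columns are transcripts or proteins. The same task appears as feature matching in computer vision and as record linkage in the study of databases.

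When the tables are noisy copies of a low rank signal, it is natural to project both onto an estimated singular subspace and then solve a linear assignment problem. Chen, Jiang, Ma, Nolan and Zhu [1] call this method *linear assignment with projected signals* (LAPS). Their main theorem gives it an exponential error rate. The proof is long, largely because the same data are used to choose the projection and to compute the assignment. We show that a direct argument suffices.

### 1.1 Matching as an estimation problem

Following [1], we observe $X,Y\in\mathbb R^{n\times p}$ with

$$
X=UDV^\top+\sigma_xN_x,\qquad \Pi^\star Y=UDV^\top+\sigma_yN_y. \tag{1}
$$

The matrices $U\in\mathbb R^{n\times r}$ and $V\in\mathbb R^{p\times r}$ have orthonormal columns, and $D=\operatorname{diag}(d_1,\dots,d_r)$ with $d_1\ge\dots\ge d_r>0$. The entries of $N_x$ and $N_y$ are independent standard Gaussians, and $\sigma_x,\sigma_y>0$. A permutation matrix $\Pi$ is identified with the permutation $\pi$ for which $(\Pi Y)_i=Y_{\pi_i}$. The target is $\Pi^\star$, and the loss is the mismatch proportion

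$$
\ell(\hat\Pi,\Pi^\star)=\frac1n\,\#\{i:\hat\pi_i\ne\pi^\star_i\}.
$$

Let $\mathcal P_n$ be the family of laws (1) obtained by varying $\Pi^\star$ alone. Limits are taken as $n\to\infty$, and every parameter may depend on $n$.

Write $\sigma_{\min}$ and $\sigma_{\max}$ for the smaller and the larger noise level, and set

$$
\lambda=\frac{d_r}{\sigma_{\min}},\qquad \rho=\frac{\sigma_{\min}}{\sigma_{\max}},\qquad
\Delta_{ij}=\frac{\|(U_i-U_j)D\|^2}{\sigma_{\max}^2},\qquad
\beta_i^2=\min_{j\ne i}\Delta_{ij},\qquad \beta=\min_i\beta_i .
$$

We assume $\beta>0$.

### 1.2 Main results

1. We give a new proof of the theorem "Exponential rate of LAPS" [1, Section 3.2] and of its general form [1, Appendix B.4]. Both follow from Theorem 1, whose assumptions involve neither $d_1$ nor the incoherence of $U$.

2. The proof treats all cycle lengths at once and gives one formula for the constant in the exponent. It uses no leave-one-cycle-out estimators, moment generating functions of quadratic forms, or Hanson–Wright bounds. Apart from standard linear algebra, its only outside input is the tail bound for the norm of a Gaussian matrix.

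3. We obtain the exponent constant $1/4$ without the weak and strong symmetry conditions of [1] (Corollary 2). A short lower bound confirms that this constant is optimal (Proposition 1).

### 1.3 Related works

The model, the algorithm and the form of the error bound come from [1], and we know of no other proof of that bound. Collier and Dalalyan [3] found the minimax separation for exact recovery with unrestricted signals. Later work allows outliers [7] or an unknown shift and scale [6].

Summing over cycles of errors is a standard device. Besides [1], it is used by Dai, Cullina and Kiyavash [4], Kunisky and Niles-Weed [9], and Schwengber and Oliveira [11]. These papers control a cycle through exponential moments of quadratic forms, and the spectrum of the cycle already appears in [1, 9]. We keep the sum over cycles and replace the moment calculation by a deterministic inequality. Our lower bound uses disjoint pairs of nearby rows, as in [11].

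Dependence between an estimated subspace and the noise also arises in spectral clustering and nearest neighbor search. It has been handled there by leave-one-out analysis [12] and by sample splitting [8]. Closest to our treatment is that of Löffler, Zhang and Zhou [10], who separate a low-dimensional chi-square term from a subspace perturbation term. The subspace estimate we need is of the kind proved by Cai and Zhang [2]. We derive it directly, using their idea of projecting onto the column space of $XV$.

### 1.4 Notation

We write $A_i$ for the $i$-th row of $A$. The Euclidean and spectral norms are denoted by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and the trace inner product by $\langle\cdot,\cdot\rangle$. The relations $a\ll b$ and $b\gg a$ mean $a/b\to0$. A *standard Gaussian matrix* has independent $N(0,1)$ entries, and $\Phi$ is the $N(0,1)$ distribution function.

Let $\mathcal I_k$ be the set of ordered tuples $\mathbf i=(i_1,\dots,i_k)$ of distinct indices in $\{1,\dots,n\}$, with the convention $i_{k+1}=i_1$. The matrix $A_{\mathbf i}$ has rows $A_{i_1},\dots,A_{i_k}$. The $k\times k$ cyclic shift $J$ maps $(v_1,\dots,v_k)^\top$ to $(v_2,\dots,v_k,v_1)^\top$. Put

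$$
\Delta(\mathbf i)=\sum_{l=1}^k\Delta_{i_li_{l+1}}=\frac{\|(I-J)U_{\mathbf i}D\|_F^2}{\sigma_{\max}^2}\ \ge\ k\beta^2 .
$$

### 1.5 Paper organization

Section 2 gives the lower bound that serves as a benchmark. Section 3 presents the algorithm and the upper bounds. Proofs are in Appendices A and B, and two auxiliary facts are in Appendix C. The proof of the theorem of [1] occupies Appendices B.1–B.4 and does not use Section 2.

## 2 Limits of one-way matching

Let $\mathcal P_n^+$ be the enlargement of $\mathcal P_n$ in which the rows of $U$ may also be reordered. All our upper bounds hold uniformly over $\mathcal P_n^+$, because their assumptions and right-hand sides do not depend on that order.

**Proposition 1 (Minimax lower bound).** *If $\beta^2\gg r$, there is a sequence $\underline\delta_n\to0$ such that*

$$
\inf_{\hat\Pi}\sup_{\mathcal P_n^+}\mathbb E\,\ell(\hat\Pi,\Pi^\star)\ \ge\ \frac1n\sum_{i\ne j}\exp\Big\{-\frac{(1+\underline\delta_n)\Delta_{ij}}4\Big\}. \tag{2}
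$$

*When $\sigma_y\ge\sigma_x$, the same bound holds over $\mathcal P_n$.*

*Proof.* See Appendix A. ∎

A bound of this form is stated in [1] over $\mathcal P_n$, assuming only $\beta\gg1$. Some further assumption is needed: if $U=I_n$, $D$ is a multiple of $I_n$ and $1\ll\beta^2\ll\log n$, the right side of (2) exceeds one. We pass to $\mathcal P_n^+$ because over $\mathcal P_n$ an estimator can use the known signal in place of $X$, so that $\sigma_x$ plays no role.

## 3 Linear assignment after projection

Let $\hat V\in\mathbb R^{p\times r}$ hold the top $r$ right singular vectors of the less noisy dataset, taking $X$ if the noise levels agree. LAPS returns any

$$
\hat\Pi\in\operatorname*{arg\,min}_{\Pi}\ \|X\hat V-\Pi Y\hat V\|_F^2, \tag{3}
$$

where $\Pi$ ranges over permutation matrices. We denote by $N$ the noise matrix, $N_x$ or $N_y$, of the dataset that produced $\hat V$. The other noise matrix is $N'$.

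### 3.1 The estimated subspace and a single cycle

We use the spectral gap assumption of [1], for which the constant $6$ is large enough:

$$
\lambda\ge6(\sqrt n+\sqrt p). \tag{4}
$$

Complete $V$ to an orthogonal matrix $(V,V_\perp)$, and set

$$
s=2(\sqrt p+\sqrt{\log n}),\qquad \eta=2s/\lambda .
$$

**Proposition 2 (Subspace error).** *Under (4), the event*

$$
E=\Big\{\|V_\perp^\top\hat V\|\le\eta\ \text{ and }\ \max_i\|N_i\|\le s\Big\}
$$

*has probability at least $1-3/n$.*

*Proof.* See Appendix B.1. ∎

The next lemma is the key step. It says that a cyclic shift can fit as well as the correct assignment only if the noise on the cycle is large. For $k\ge2$ define

$$
c_k=\frac1{8\,(1+\cos(\pi/k))}>\frac1{16}.
$$

**Lemma 1 (Noise needed for a cycle).** *If $A,Z,W\in\mathbb R^{k\times r}$ satisfy*

$$
\|(A+Z)-J(A+W)\|_F\le\|Z-W\|_F, \tag{5}
$$

*then*

$$
\|Z\|_F^2+\|W\|_F^2\ge2c_k\|(I-J)A\|_F^2 .
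$$

*Proof.* See Appendix B.2. ∎

Since the lemma is deterministic, it applies to the projected data however $\hat V$ was chosen. Afterwards only the *length* of the projected noise matters. On $E$, each row of $N\hat V$ is longer than the corresponding row of $NV$ by at most $s\eta$, and this excess need only be small relative to $\beta/\rho$. This is why a single bound on $\hat V$ serves for cycles of every length.

### 3.2 Exponential rate and optimality

Define

$$
R_n(\delta)=\frac1n\sum_{k=2}^n\sum_{\mathbf i\in\mathcal I_k}\exp\{-(1-\delta)\,c_k\,\Delta(\mathbf i)\},
\qquad
\varepsilon=\eta+\frac{6\sqrt r+3\rho s\eta}{\beta}.
$$

**Theorem 1 (Exponential rate).** *Assume (4).*

*(a) If $\varepsilon\le1$, then $\mathbb E[\ell(\hat\Pi,\Pi^\star)\mathbf 1_E]\le R_n(2\varepsilon)$ for every $\Pi^\star$.*

*(b) We have $\varepsilon\to0$ whenever*

$$
\beta^2\gg r,\qquad \lambda^2\gg p,\qquad \beta^2\gg\rho^2p^2/\lambda^2. \tag{6}
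$$

*If in addition $R_n(2\varepsilon)\to0$, there is a sequence $\delta_n'\to0$ such that, with probability $1-o(1)$ uniformly over $\mathcal P_n$,*

$$
\ell(\hat\Pi,\Pi^\star)\le R_n(2\varepsilon)^{1-\delta_n'}.
$$

*Proof.* See Appendix B.3. ∎

To recover the theorem of [1], we recall its notation. With $\mu=(n/r)\max_i\|U_i\|^2$, let

$$
\mathcal E_{\rm unif}=\frac{\sqrt{rp\log n}}{\lambda},\qquad
\mathcal E_{\rm loco}=\frac{\sqrt{\mu r}\,(\sqrt p+\sqrt{\log n})\,d_1/d_r}{\sqrt n\,\lambda}+\frac{(\sqrt p+\sqrt{\log n})^2}{\lambda^2}.
$$

Let $\tilde R_n(\delta)$ be the sum $R_n(\delta)$ with $c_k$ replaced by the constants

$$
C_2=\tfrac18,\quad C_3=\tfrac1{12},\quad C_4=\tfrac1{14},\quad C_5=\tfrac{11}{181},\quad C_k=\tfrac{3-2\sqrt2}4\quad(k\ge6).
$$

**Corollary 1 (The theorem of [1]).** *Assume (4), $\beta^2\gg r$, $\mathcal E_{\rm unif}\ll1$, and at least one of*

$$
\text{(i) }\ \frac{\beta^2}p\gg(\mathcal E_{\rm unif}\mathcal E_{\rm loco})^{1/2},\qquad
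\text{(ii) }\ \frac{\beta^2}p\gg\mathcal E_{\rm unif}^2,\qquad
\text{(iii) }\ \frac{\beta^2}p\gg\rho\,\mathcal E_{\rm loco}.
$$

*Then (6) holds. If also $\tilde R_n(\delta_n)\to0$ for every sequence $\delta_n\to0$, there are sequences $\bar\delta_n,\bar\delta_n'\to0$ such that, with probability $1-o(1)$ uniformly over $\mathcal P_n$,*

$$
\ell(\hat\Pi,\Pi^\star)\le\tilde R_n(\bar\delta_n)^{1-\bar\delta_n'}.
$$

*Proof.* See Appendix B.4. ∎

The theorem in [1, Section 3.2] has exactly this conclusion. In place of (i)–(iii) it assumes $\sigma_x\asymp\sigma_y$, $d_1\asymp d_r$ and

$$
\frac{\beta^2}p\gg r\log n\,\frac{\mathcal E_{\rm loco}}{\mathcal E_{\rm unif}}+(r\log n)^{3/5}\mathcal E_{\rm loco}^{4/5}+(r\log n)^{1/3}\mathcal E_{\rm loco}^{2/3}+(\mathcal E_{\rm unif}\mathcal E_{\rm loco})^{1/2},
$$

whose last term gives (i). The general form in [1, Appendix B.4] allows either of two conditions. Each includes $\mathcal E_{\rm unif}\ll1$ and requires $\beta^2/p$ to dominate a maximum of several terms. The first maximum contains $\mathcal E_{\rm unif}^2$, and the second contains $\rho\,\mathcal E_{\rm loco}$. Corollary 1 therefore covers both statements in full.

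Finally, the sum over cycles can be bounded with no further assumption.

**Corollary 2 (Optimal exponent without symmetry).** *Assume (4) and (6), and put $\delta_n=2\varepsilon+64r/\beta^2$. Then $\delta_n\to0$, and for large $n$,*

$$
R_n(2\varepsilon)\le\frac1n\sum_{i=1}^n\exp\Big\{-\frac{(1-\delta_n)\beta_i^2}4\Big\}=o(1). \tag{7}
$$

*Consequently there is a sequence $\delta_n'\to0$ such that, with probability $1-o(1)$ uniformly over $\mathcal P_n$,*

$$
\ell(\hat\Pi,\Pi^\star)\le\Big(\frac1n\sum_{i\ne j}\exp\Big\{-\frac{(1-\delta_n)\Delta_{ij}}4\Big\}\Big)^{1-\delta_n'}. \tag{8}
$$

*Proof.* See Appendix B.5. ∎

Thus the assumption $R_n(2\varepsilon)\to0$ in Theorem 1(b) holds automatically. In [1], the bound (8) is derived under two symmetry conditions, and its analogue with $C_6<1/4$ in the exponent under one. Corollary 2 implies both.

The exponent in (8) agrees with that in (2). As in [1], this compares a bound in probability with a lower bound on expected loss. In expectation, Theorem 1(a) gives $\mathbb E\,\ell\le R_n(2\varepsilon)+3/n$.

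## Appendix A. Proof of the lower bound

Choose disjoint pairs greedily. At each step take a pair $f=\{i,j\}$ of unused indices with the smallest value of $\Delta_f:=\Delta_{ij}$, and stop when at most one index remains.

Let the random permutation matrix $P$ swap each chosen pair independently with probability $1/2$. Set $\Pi^\star=P$, and if $\sigma_x>\sigma_y$, also replace $U$ by $PU$. Since $P^2=I$, in both cases a dataset with noise level $\sigma_{\max}$ has mean $PUDV^\top$, while the other has mean $UDV^\top$.

Given all other swaps, the two possibilities for $f$ yield Gaussian laws whose means are $\sqrt{2\Delta_f}$ noise units apart. By the Neyman–Pearson lemma, any estimator errs at each index of $f$ with probability at least $\Phi(-\sqrt{\Delta_f/2})$. Because $\beta\to\infty$, there is $b=1/4+o(1)$ with $\Phi(-\sqrt{t/2})\ge e^{-bt}$ for all $t\ge\beta^2$. The minimax risk is therefore at least $\frac2n\sum_fe^{-b\Delta_f}$.

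Every pair $\{i,j\}$ meets a chosen pair, and the first such $f$ has $\Delta_f\le\Delta_{ij}$. With $a=4r/\beta^2=o(1)$, Lemma 3 gives

$$
\sum_{i\ne j}e^{-(a+b)\Delta_{ij}}\le2\sum_fe^{-b\Delta_f}\sum_{i\in f}\sum_{j\ne i}e^{-a\Delta_{ij}}\le\frac49\sum_fe^{-b\Delta_f}.
$$

Since $a+b=1/4+o(1)$, this proves (2). ∎

## Appendix B. Proofs of the upper bounds

### B.1 Proof of Proposition 2

The matrix $T=\sigma_{\min}^{-1}UDV^\top+N$ is the less noisy dataset up to scaling and row order. Hence

$$
T\hat V=\hat U\hat D,\qquad T^\top\hat U=\hat V\hat D,
$$

where $\hat U$ has orthonormal columns and the diagonal matrix $\hat D$ holds the top $r$ singular values of $T$. Let $\hat\lambda$ be the smallest of these. Put $B=TV_\perp=NV_\perp$ and $H=V_\perp^\top\hat V$. If $r=p$, these two matrices are empty and their norms are read as zero.

Choose $Q\in\mathbb R^{n\times r}$, as a function of $NV$, with orthonormal columns whose span contains the columns of $TV$. Since $NV$ and $NV_\perp$ are independent, $Q^\top B$ is an $r\times(p-r)$ standard Gaussian matrix. By Lemma 2, the bounds

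$$
\|N\|\le2(\sqrt n+\sqrt p),\qquad \|Q^\top B\|\le s,\qquad \max_i\|N_i\|\le s
$$

all hold except with probability at most $e^{-n/2}+(n+1)n^{-2}\le3/n$. Suppose they hold. Then (4) gives $\|B\|\le\|N\|\le\lambda/3$, and Weyl's inequality gives $\hat\lambda\ge2\lambda/3$.

The singular vector equations imply

$$
H=B^\top\hat U\hat D^{-1},\qquad \hat U=(TV\,V^\top\hat V+BH)\hat D^{-1}.
$$

Since $I-QQ^\top$ annihilates $TV$, inserting $I=QQ^\top+(I-QQ^\top)$ into the first identity yields

$$
H=B^\top QQ^\top\hat U\hat D^{-1}+B^\top(I-QQ^\top)BH\hat D^{-2}.
$$

Taking norms,

$$
\|H\|\le\frac s{\hat\lambda}+\frac{\|B\|^2}{\hat\lambda^2}\|H\|\le\frac{3s}{2\lambda}+\frac14\|H\|.
$$

Thus $\|H\|\le2s/\lambda=\eta$. ∎

### B.2 Proof of Lemma 1

The right side of (5) equals $\|(A+Z)-(A+W)\|_F$, and $J$ is orthogonal. So (5) is equivalent to $\langle A+Z,(I-J)(A+W)\rangle\le0$. Centering the columns of $W$ leaves this inequality unchanged and does not increase $\|W\|_F$. We may therefore assume that the columns of $W$ sum to zero.

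On vectors that sum to zero, $J$ is an orthogonal map with eigenvalues $e^{2\pi\sqrt{-1}\,j/k}$ for $1\le j<k$. Hence $\|(I+J)W\|_F\le2\cos(\pi/k)\|W\|_F$.

By the triangle inequality and (5),

$$
\|(I-J)A\|_F\le\|Z-W\|_F+\|Z-JW\|_F.
$$

Squaring gives

$$
\begin{aligned}
\|(I-J)A\|_F^2&\le2\|Z-W\|_F^2+2\|Z-JW\|_F^2\\
&=4\|Z\|_F^2+4\|W\|_F^2-4\langle Z,(I+J)W\rangle\\
&\le4\big(1+\cos(\pi/k)\big)\big(\|Z\|_F^2+\|W\|_F^2\big),
\end{aligned}
$$

which is the claim. ∎

### B.3 Proof of Theorem 1

Call $\mathbf i\in\mathcal I_k$, with $k\ge2$, an *error cycle* if $\hat\pi_{i_l}=\pi^\star_{i_{l+1}}$ for all $l$. Each mismatched index is the first entry of exactly one error cycle, namely its orbit under $(\pi^\star)^{-1}\circ\hat\pi$. So $n\ell(\hat\Pi,\Pi^\star)$ is the number of error cycles, and part (a) follows by summation from

$$
\mathbb P(E\text{ holds and }\mathbf i\text{ is an error cycle})\le\exp\{-(1-2\varepsilon)c_k\Delta(\mathbf i)\}. \tag{9}
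$$

To prove (9), let $G=(NV,\,N'\hat V)\in\mathbb R^{n\times2r}$. The matrix $\hat V$ is a function of $N$ and has orthonormal columns. Conditionally on $N$, the block $N'\hat V$ is therefore standard Gaussian, and it follows that $G$ is standard Gaussian. Set $t=\sqrt{2c_k\Delta(\mathbf i)}$. We show that the event in (9) forces $\|G_{\mathbf i}\|_F$ to be nearly as large as $t$.

Suppose that the event in (9) occurs. Resetting $\hat\pi$ to $\pi^\star$ on the entries of $\mathbf i$ gives another permutation, which cannot have smaller cost in (3). This is inequality (5) for

$$
A=U_{\mathbf i}DV^\top\hat V,\qquad Z=\sigma_x(N_x\hat V)_{\mathbf i},\qquad W=\sigma_y(N_y\hat V)_{\mathbf i}.
$$

We bound the two sides of the conclusion of Lemma 1.

*Signal.* Write $H=V_\perp^\top\hat V$. The square matrix $V^\top\hat V$ has Gram matrix $I-H^\top H$, so its singular values are at least $\sqrt{1-\eta^2}\ge1-\eta$. Hence

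$$
\sqrt{2c_k}\,\|(I-J)A\|_F\ge\sigma_{\max}(1-\eta)\,t.
$$

*Noise.* From $N\hat V=NV(V^\top\hat V)+NV_\perp H$ and the definition of $E$, we get $\|(N\hat V)_{\mathbf i}\|_F\le\|(NV)_{\mathbf i}\|_F+s\eta\sqrt k$. Since $N$ carries the factor $\sigma_{\min}$ and $N'$ the factor $\sigma_{\max}$,

$$
\big(\|Z\|_F^2+\|W\|_F^2\big)^{1/2}\le\sigma_{\max}\big(\|G_{\mathbf i}\|_F+\rho s\eta\sqrt k\big).
$$

Lemma 1 now gives $\|G_{\mathbf i}\|_F\ge(1-\eta)t-\rho s\eta\sqrt k$. Because $c_k>1/16$ and $\Delta(\mathbf i)\ge k\beta^2$, we have $\sqrt k\le\sqrt8\,t/\beta$. In particular,

$$
\rho s\eta\sqrt k\le\frac{3\rho s\eta}{\beta}\,t,\qquad
\sqrt{2kr}+1\le3\sqrt{\frac{kr}2}\le\frac{6\sqrt r}{\beta}\,t .
$$

By the definition of $\varepsilon$, the event in (9) thus implies

$$
\|G_{\mathbf i}\|_F\ge\sqrt{2kr}+1+(1-\varepsilon)t .
$$

Apply Lemma 2 to $G_{\mathbf i}$, viewed as a single column of length $2kr$. The last event has probability at most $\exp\{-(1-\varepsilon)^2t^2/2\}$, which is at most the right side of (9). This proves (a).

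For (b), note that

$$
\eta=\frac{4(\sqrt p+\sqrt{\log n})}{\lambda},\qquad s\eta\le\frac{16(p+\log n)}{\lambda}.
$$

The logarithmic terms tend to zero because $\lambda\ge6\sqrt n$. Hence (6) gives $\varepsilon\to0$. If $R=R_n(2\varepsilon)\to0$, take $\delta_n'=(\log(1/R))^{-1/2}$. By (a), Proposition 2 and Markov's inequality, for every $\Pi^\star$,

$$
\mathbb P\big(\ell(\hat\Pi,\Pi^\star)>R^{1-\delta_n'}\big)\le\frac3n+R^{\delta_n'}=\frac3n+e^{-\sqrt{\log(1/R)}}\longrightarrow0. \qquad∎
$$

### B.4 Proof of Corollary 1

Put $x=p/\lambda^2$, so that $x\le1$ by (4). For $n\ge3$ we have $\mathcal E_{\rm unif}^2\ge x$ and $\mathcal E_{\rm loco}\ge x$. Thus $\mathcal E_{\rm unif}\ll1$ gives $\lambda^2\gg p$. The right sides of (i), (ii) and (iii) are at least $x^{3/4}$, $x$ and $\rho x$ respectively, and each of these is at least $\rho^2x$. So (6) holds.

Next, $c_2=C_2$ and $c_3=C_3$, while $c_4=1/(8+4\sqrt2)>C_4$ and $c_k>1/16>C_k$ for $k\ge5$. For large $n$ this gives $R_n(2\varepsilon)\le\tilde R_n(2\varepsilon)$, and the latter tends to zero by assumption. Theorem 1(b) yields the conclusion with $\bar\delta_n=2\varepsilon$ and $\bar\delta_n'=\delta_n'$. ∎

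### B.5 Proof of Corollary 2

Let $a=4r/\beta^2$, so that $\delta_n=2\varepsilon+16a\to0$. Take $n$ large enough that $\delta_n\le1$, and put $w_i=\exp\{-(1-\delta_n)\beta_i^2/4\}$.

We have $2c_2=3c_3=1/4$, and $kc_k>k/16\ge1/4$ for $k\ge4$. Since $\Delta_{i_li_{l+1}}\ge\beta_{i_l}^2$, every $\mathbf i\in\mathcal I_k$ satisfies

$$
c_k\Delta(\mathbf i)\ge\tfrac14\min_l\beta_{i_l}^2 .
$$

Also $(1-2\varepsilon)c_k\ge a+(1-\delta_n)c_k$, because $16c_k>1$. Therefore

$$
\exp\{-(1-2\varepsilon)c_k\Delta(\mathbf i)\}\le e^{-a\Delta(\mathbf i)}\sum_{l=1}^kw_{i_l}.
$$

Rotating a tuple does not change $\Delta(\mathbf i)$, so the $k$ terms on the right have the same sum over $\mathcal I_k$. For the term with $w_{i_1}$, discard $\Delta_{i_ki_1}$ and sum over $i_k,i_{k-1},\dots,i_2$ in turn, using Lemma 3 each time. This gives

$$
nR_n(2\varepsilon)\le\sum_{k\ge2}k\,9^{1-k}\sum_iw_i=\frac{17}{64}\sum_iw_i .
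$$

Since $\max_iw_i=e^{-(1-\delta_n)\beta^2/4}\to0$, we obtain (7). Finally, $w_i\le\sum_{j\ne i}e^{-(1-\delta_n)\Delta_{ij}/4}$, so Theorem 1(b) gives (8). ∎

## Appendix C. Auxiliary results

**Lemma 2 (Norm of a Gaussian matrix; [5, Theorem II.13]).** *If $G$ is an $m\times q$ standard Gaussian matrix, then for all $u\ge0$,*

$$
\mathbb P\big(\|G\|\ge\sqrt m+\sqrt q+u\big)\le e^{-u^2/2}.
$$

The remaining lemma is the usual volume comparison. It is needed only for Proposition 1 and Corollary 2.

**Lemma 3 (Packing).** *With $a=4r/\beta^2$, every index $i$ satisfies $\sum_{j\ne i}e^{-a\Delta_{ij}}\le1/9$.*

*Proof.* The points $U_jD/\sigma_{\max}\in\mathbb R^r$ are at least $\beta$ apart, so the open balls of radius $\beta/2$ around them are disjoint. Comparing volumes shows that, for each integer $m\ge1$, at most $(2m+3)^r\le5^{mr}$ indices $j$ have $\sqrt{\Delta_{ij}}<(m+1)\beta$. The indices with $m\beta\le\sqrt{\Delta_{ij}}<(m+1)\beta$ therefore contribute at most

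$$
5^{mr}e^{-4rm^2}\le(5e^{-4})^{mr}\le10^{-m}.
$$

Summing over $m\ge1$ gives $1/9$. ∎
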